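\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Xbar}{\overline X}
\newcommand{\Ybar}{\overline Y}
\newcommand{\phibar}{\overline\phi}
\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Diff}{\mathrm{Diff}}
\renewcommand{\setminus}{\smallsetminus}

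\begin{document}

\title{Stable models of analytic semi-log canonical pairs via norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Landi's criterion for the finite generation of the relative log canonical algebra of a complex analytic semi-dlt pair. The proof applies to all semi-log canonical pairs. Sections that descend from the normalization are obtained by taking one norm for each dimension of log canonical centers. The argument does not use the minimal model program, the finiteness of pluricanonical representations, or any gluing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semi-log canonical pairs}

Let $(X,\Delta_X)$ be a \emph{semi-log canonical} (\emph{slc}) pair, projective over a base $T$. Its \emph{log canonical algebra} $R_X:=R(X/T,K_X+\Delta_X)$ lies inside the algebra of the normalization pair, where it is cut out by a matching condition on residues along the conductor. Finite generation does not pass from the larger algebra to the smaller one \cite{Kol11}, and the models of the components of $X$ need not fit together \cite{AK}. One therefore looks for conditions under which the log canonical model of the normalization descends to a \emph{stable model} of $X$.

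\subsection{The analytic setting and the main result}

Landi \cite{Lan} found such a condition for projective morphisms of complex analytic spaces. We prove his theorem in the following form. Good stable models are recalled in Definition~\ref{def:good}.

\begin{theorem}\label{thm:main}
Let $f\colon X\to T$ be a projective morphism of complex analytic spaces, with $(X,\Delta_X)$ an slc pair. Let $T^0\subset T$ be Zariski-open, and put $X^0=f^{-1}(T^0)$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{h:centers} every log center of $(X,\Delta_X)$ contained in the conductor $D_X$ meets $X^0$;
\item\label{h:open} $(X^0,\Delta_X|_{X^0})$ has a good stable model over $T^0$;
\item\label{h:lc} the normalization pair $(\Xbar,D_{\Xbar}+\Delta_{\Xbar})$ has a log canonical model over $T$.
\end{enumerate}
Then the $\cO_T$-algebra $R_X$ is locally finitely generated, and $(X,\Delta_X)$ has a unique good stable model over $T$, namely $\Projan_TR_X$.
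\end{theorem}

This contains \cite[Theorem 1.1]{Lan}, which has four more hypotheses: the pair is semi-dlt, $T$ is semi-normal, $T^0$ is dense, and no stratum of the conductor lies in the exceptional locus of the model in \ref{h:open}. Since slc pairs are allowed, the theorem applies directly to contractions.

\begin{corollary}\label{cor:step}
Let $(X,\Delta_X)$ be slc, and let $\varphi\colon X\to T$ be a projective bimeromorphic morphism with connected fibers such that no log center lies in $\Ex(\varphi)\cap D_X$. If the normalization pair has a log canonical model over $T$, then $(X,\Delta_X)$ has a good stable model over $T$.
\end{corollary}

This is the reduction of slc flips to lc flips behind \cite[Corollary 1.5]{Lan}. There it requires a double cover and a semi-dlt modification.

\subsection{Earlier proofs and the present method}

Landi's proof, first written for schemes in \cite{LanAlg}, has two stages. When $\lfloor\Delta_X\rfloor=0$, he proves an equivariant statement by induction on the dimension, using minimal models and the finiteness of automorphism groups of stable pairs. He reaches the general case by perturbing the boundary, running a minimal model program with scaling, and applying Fujino's theorem that semi-ampleness descends from the normalization of an slc pair \cite{FujRep}. For schemes there is also the argument of Ambro and Koll\'ar \cite{AK} for steps of the minimal model program. It quotes three results of Koll\'ar's gluing theory \cite[9.55, 9.21, 5.38]{Kol13}: the gluing relation is finite, its quotient exists, and the log canonical divisor of the quotient is $\QQ$-Cartier.

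We use none of these results. On the log canonical model of the normalization, we show directly that the sections satisfying the matching condition have no base points. Suppose that a section matches on the log canonical centers of dimension less than $k$. Over $T^0$, the $k$-dimensional centers map finitely to the given stable model, and we take the norm of the section along this map. The norm is a product of values of the section, each carried across the conductor a bounded number of times. By compactness it extends continuously over $T\setminus T^0$ and over the smaller centers. By semi-normality the extension is holomorphic, and by Serre vanishing a power of it lifts to the whole space. This is the entire induction. Beyond classical complex analysis, resolution and basic adjunction, the only input is Theorem~\ref{thm:fujino}, which concerns normal spaces.

Several ingredients come from earlier work. The filtration by log canonical centers, with semi-normal closed strata and normal open strata, is the one used in Koll\'ar's theory. So is the principle that the gluing relation is controlled at the general points of the strata \cite[Chapters 5 and 9]{Kol13}. Lifting a section and multiplying its translates under a finite group is the method of admissible sections \cite{Fuj00}. Lemma~\ref{lem:tau} adapts arguments of \cite{AK} and \cite[Theorem 11.40]{Kol23}, and the latter result is also used in \cite{Lan}. Our contribution is the norm and its extension by continuity in Proposition~\ref{prop:norm}.

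\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the results we quote and describes the filtration by log canonical centers. Section~\ref{sec:models} recalls good stable models and extends the gluing involution from $T^0$ to $T$. Section~\ref{sec:fg} contains the norm construction and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:step}.

\subsection{Conventions and notation}

Analytic spaces are Hausdorff and second-countable. Pairs are equidimensional and have effective rational boundaries. We write $\cO_X(m(K_X+\Delta_X))$ for the reflexive sheaf $\cO_X(mK_X+\lfloor m\Delta_X\rfloor)$ and regard its sections as meromorphic $m$-canonical forms. Thus
\[
R_X=\bigoplus_{m\ge0}f_*\cO_X(m(K_X+\Delta_X)).
\]
A \emph{log center} of an lc pair is the center of a divisor of negative discrepancy, and an \emph{lc center} is the center of a divisor of discrepancy $-1$. For an slc pair one takes the images of the centers of the normalization pair. A superscript $0$ denotes the part of a space lying over $T^0$. As in \cite{Lan}, being a model over $T$ is a local condition on $T$; this includes projectivity and ampleness.

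\section{Preliminaries}\label{sec:prelim}

\subsection{Complex analytic spaces}

We use resolution of singularities over relatively compact open sets, and three classical facts.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{riemann} (Riemann extension.) On a normal space, a locally bounded holomorphic section of a line bundle extends across a nowhere dense analytic subset.
\item\label{serre} (Serre's theorems, \cite[Chapter IV]{BS}.) Let $g\colon V\to T$ be projective, $L$ a $g$-ample line bundle and $\cF$ a coherent sheaf. Locally on $T$, for $j\gg0$ the sheaf $\cF\otimes L^j$ is $g$-generated and $R^1g_*(\cF\otimes L^j)=0$. In particular, if $V=\PP^N\times T$, then $\bigoplus_{j\ge0}g_*\cF(j)$ is locally a finite $\cO_T[x_0,\dots,x_N]$-module.
\item\label{frisch} (\cite{Fri}.) Every point of $T$ has arbitrarily small Stein compact neighborhoods $K$ with $\cO_T(K)$ Noetherian. Cartan's Theorems A and B hold on $K$.
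\end{enumerate}
A reduced space is \emph{semi-normal} if, on each open subset, a continuous function that is holomorphic off a nowhere dense analytic subset is holomorphic.

\subsection{Adjunction and normalization}

Let $(V,D+\Delta)$ be an lc pair with $D$ reduced, and let $\nu\colon D^n\to V$ be the normalization of $D$. If $r(K_V+D+\Delta)$ is Cartier, the Poincar\'e residue gives an isomorphism
\begin{equation}\label{eq:residue}
\nu^*\cO_V(r(K_V+D+\Delta))\simeq\cO_{D^n}(r(K_{D^n}+\Diff)),
\end{equation}
where the \emph{different} $\Diff=\Diff_{D^n}(\Delta)$ is effective \cite[\S4.1]{Kol13}. Let $q\colon W\to V$ be a log resolution on which the strict transform $G$ of $D$ is smooth. We write
\begin{equation}\label{eq:crepant}
K_W+B=q^*(K_V+D+\Delta).
\end{equation}
Then $K_G+(B-G)|_G$ is the crepant pullback of $K_{D^n}+\Diff$.

Now let $Y$ be demi-normal, that is, $S_2$ and nodal in codimension one. Let $\Delta_Y$ be a $\QQ$-divisor with no component in the conductor $D_Y$; we do not require $K_Y+\Delta_Y$ to be $\QQ$-Cartier. Let $\pi\colon V\to Y$ be the normalization, $D\subset V$ the conductor and $\Delta$ the strict transform of $\Delta_Y$. Exchanging the two branches along $D_Y$ defines the \emph{gluing involution} $\tau$ of $D^n$.

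\begin{lemma}[{cf.\ \cite[Proposition 5.8]{Kol13}}]\label{lem:descent}
Pullback embeds $\cO_Y(m(K_Y+\Delta_Y))$ into $\pi_*\cO_V(m(K_V+D+\Delta))$. For even $m\ge0$, the image consists of the sections whose residue on $D^n$ is $\tau$-invariant. For $m=0$, residue means restriction.
\end{lemma}

\begin{proof}
Sections on $Y$ extend across codimension two, and invariance can be tested on a dense open subset of $D^n$. So it suffices to treat $Y=(xy=0)\subset\CC^2_{x,y}\times\CC^{\dim Y-1}_z$ with $\Delta_Y=0$. There $\omega_Y$ is generated by $(\frac{dx}x\wedge dz,-\frac{dy}y\wedge dz)$, and a function on $Y$ is a pair of functions on the branches that agree along $x=y=0$.
\end{proof}

Where $m(K_Y+\Delta_Y)$ is Cartier, with $m>0$ even, a local generator therefore pulls back to a generator with invariant residue. In particular, if $(Y,\Delta_Y)$ is slc, then $\tau$ preserves $\Diff$ by \eqref{eq:residue}.

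\subsection{Log canonical centers}

A \emph{stratum} of a reduced simple normal crossing (SNC) divisor is an irreducible component of an intersection of some of its components.

\begin{theorem}[Fujino]\label{thm:fujino}\leavevmode
\begin{enumerate}
\item\label{f:support} \textup{\cite[Theorem 1.1(i)]{FujVan}} Let $q\colon W\to V$ be a projective morphism from a manifold, $\Gamma$ an SNC boundary $\QQ$-divisor with finitely many components, and $M$ a divisor with $M\sim_{\QQ,V}K_W+\Gamma$. Then every associated subvariety of $R^iq_*\cO_W(M)$ is the image of a component of $W$ or of a stratum of $\lfloor\Gamma\rfloor$.
\item\label{f:minimal} \textup{\cite[Theorem 7.1]{FujCone}} The lc centers of an lc pair form a locally finite family. If some lc center passes through a point $v$, then there is a smallest one, and it is normal at $v$.
\end{enumerate}
\end{theorem}

Let $(V,D+\Delta)$ be lc with $D$ reduced. By a \emph{center of $D^n$} we mean a component of $D^n$ or an lc center of $(D^n,\Diff)$. For $k\ge-1$, put
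\begin{align*}
S_k&=\text{the union of the lc centers of $(V,D+\Delta)$ of dimension $\le k$ contained in $D$},\\
\Sigma_k&=\text{the union of the centers of $D^n$ of dimension $\le k$}.
\end{align*}
Then $S_{-1}=\emptyset$ and $S_{\dim D}=D$. Both filtrations are compatible with shrinking $V$.

\begin{lemma}\label{lem:strata}
For every $k\ge0$:
\begin{enumerate}
\item\label{s:normal} $S_k\setminus S_{k-1}$ is empty, or normal of pure dimension $k$;
\item\label{s:semi} $S_k$ is semi-normal;
\item\label{s:pull} $\nu^{-1}(S_k)=\Sigma_k$.
\end{enumerate}
\end{lemma}

Part \eqref{s:semi} and its proof are due to Ambro and Fujino \cite{Amb,Fuj11}; see \cite[Theorem 2.14]{KK} for analytic spaces. For schemes, Koll\'ar proves \eqref{s:pull} using $\PP^1$-links \cite{KolSrc}. Here one exact sequence gives both.

\begin{proof}
If $v\in S_k\setminus S_{k-1}$, the smallest lc center through $v$ has dimension $k$. It is thus the only lc center of dimension $\le k$ through $v$, and it coincides with $S_k$ near $v$. Theorem~\ref{thm:fujino}\eqref{f:minimal} gives \eqref{s:normal}.

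The other claims are local on $V$. Choose a projective $q$ as in \eqref{eq:crepant} such that $q^{-1}(S_k)$ is a divisor and $q^{-1}(S_k)\cup\Supp B$ is SNC. The lc centers of $V$ are the images of the strata of $B^{=1}$. The centers of $D^n$ are the images in $D^n$ of the strata contained in $G$. Hence $\Sigma_k\subset\nu^{-1}(S_k)$.

Let $E$ be the sum of the components of $B^{=1}$ lying in $q^{-1}(S_k)$. By the SNC condition, a stratum of $B^{=1}$ maps into $S_k$ only if one of the divisors cutting it out belongs to $E$. So $q(E)=S_k$, and no stratum of $B^{=1}-E$ maps into $S_k$. Write $B=B^{=1}+\{B\}-A$, so that $A$ is integral, effective and $q$-exceptional. Let $G'$ be zero or a component of $B^{=1}$ disjoint from $E$. Then
\[
A-E-G'\sim_{\QQ,V}K_W+(B^{=1}-E-G')+\{B\}.
\]
In the exact sequence
\[
q_*\cO_W(A-G')\longrightarrow q_*\cO_E(A)\longrightarrow R^1q_*\cO_W(A-E-G'),
\]
the middle term is supported on $S_k$, so the second map is zero by Theorem~\ref{thm:fujino}\eqref{f:support}. The first term is the ideal of $q(G')$ in $\cO_V$, and the middle term contains $q_*\cO_E$. Therefore
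\begin{equation}\label{eq:lift}
\text{every germ of $q_*\cO_E$ comes from a germ of $\cO_V$ vanishing on $q(G')$.}
\end{equation}

For \eqref{s:semi}, let $u$ be continuous on an open subset of $S_k$ and holomorphic off a nowhere dense analytic subset. It is holomorphic on the normalization, so its graph is analytic. Then $u\circ q|_E$ is continuous with analytic graph. It is thus holomorphic on each of the smooth components of $E$, and hence on the SNC divisor $E$. By \eqref{eq:lift} with $G'=0$, the function $u$ is holomorphic.

For \eqref{s:pull}, let $x\in D^n\setminus\Sigma_k$. Since $\nu$ is finite, we may shrink $V$ around $\nu(x)$ so that the component of $D^n$ through $x$ misses $\Sigma_k$. Let $G'$ be the corresponding component of $G$. It misses $E$, because a component of $G'\cap E$ would map onto a center of $D^n$ of dimension $\le k$. If $\nu(x)\in S_k$, then \eqref{eq:lift} gives a germ at $\nu(x)$ that equals $1$ on $S_k$ and $0$ on $q(G')$. This is impossible, as $\nu(x)\in q(G')$.
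\end{proof}

\section{Good stable models}\label{sec:models}

\subsection{Definition}

A \emph{log canonical model} of an lc pair $(X',\Theta')$ over $T$ is a bimeromorphic contraction to an lc pair $(V,\Theta)$, projective over $T$, with the following properties. The boundary $\Theta$ is the pushforward of $\Theta'$, and $K_V+\Theta$ is ample over $T$. On a common resolution, the pullback of $K_{X'}+\Theta'$ minus the pullback of $K_V+\Theta$ is effective and exceptional over $V$. Such a model has the same log canonical algebra as $(X',\Theta')$, and so it is unique.

The next definition is \cite[Definition 3.1]{Lan}, with the conditions regrouped.

\begin{definition}\label{def:good}
Let $(X,\Delta_X)$ be slc and projective over $T$. A bimeromorphic map $\phi\colon X\dashrightarrow Y$ over $T$ is a \emph{good stable model} if, with $\Delta_Y=\phi_*\Delta_X$:
\begin{enumerate}[label=\textup{(\alph*)}]
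\item\label{g:stable} $(Y,\Delta_Y)$ is slc and projective over $T$, and $K_Y+\Delta_Y$ is ample over $T$;
\item\label{g:contr} $\Ex(\phi^{-1})$ has codimension at least two;
\item\label{g:norm} the induced map $\phibar$ of normalization pairs is a log canonical model over $T$, with $\phibar_*D_{\Xbar}=D_{\Ybar}$ and $\phibar_*\Delta_{\Xbar}=\Delta_{\Ybar}$;
\item\label{g:cond} $\phi$ is holomorphic at a general point of each component of $D_X$, and it restricts to a bimeromorphic map $D_X\dashrightarrow D_Y$.
\end{enumerate}
\end{definition}

\subsection{The gluing involution on the log canonical model}\label{sec:setup}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. They persist on open subsets of $T$, and the conclusion is local on $T$. We fix $t\in T$ and shrink $T$ around $t$ when necessary.

Denote the models in \ref{h:open} and \ref{h:lc} by
\[
\phi^0\colon X^0\dashrightarrow Y^0,\qquad
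\phibar\colon(\Xbar,D_{\Xbar}+\Delta_{\Xbar})\dashrightarrow(V,D+\Delta),
\]
where $D=\phibar_*D_{\Xbar}$. By \ref{g:norm} and the uniqueness of log canonical models, the normalization of $Y^0$ is a map $\pi^0\colon V^0\to Y^0$ with conductor $D^0$.

Each component of $D_X$ is a log center, so it meets $X^0$. By \ref{g:cond}, $\phibar$ contracts no component of $D_{\Xbar}$, and it induces a bimeromorphic map $D^n_{\Xbar}\dashrightarrow D^n$. The gluing involution of $X$ thus becomes a bimeromorphic involution $\tau$ of $D^n$ over $T$. By \ref{g:cond} again, $\tau$ restricts over $T^0$ to the gluing involution of $Y^0$. Lemma~\ref{lem:descent} for $X$ gives $R_X\subset R_{\Xbar}=R_V$, and
\begin{equation}\label{eq:RX}
(R_X)_m=\{s\in(R_V)_m:\text{the residue of $s$ on $D^n$ is $\tau$-invariant}\}\quad\text{for even }m.
\end{equation}

\begin{lemma}\label{lem:tau}
Every component and every log center of $(D^n,\Diff)$ meets $(D^n)^0$. The map $\tau$ is an automorphism of the pair $(D^n,\Diff)$.
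\end{lemma}

\begin{proof}
The components were treated above. Take a common log resolution $\Xbar\xleftarrow{p}W\xrightarrow{q}V$, with $G$ and $B$ as in \eqref{eq:crepant}. Write $K_W+B_X=p^*(K_{\Xbar}+D_{\Xbar}+\Delta_{\Xbar})$, so that $B_X\ge B$. A divisor with negative discrepancy for $(D^n,\Diff)$ then has negative discrepancy for $(G,(B_X-G)|_G)$. Let $C\subset G$ be its center and $c$ the codimension of $C$ in $G$. Let $b$ be the sum of the coefficients of the components of $B_X-G$ containing $C$. The log discrepancy of the divisor is at least $c-b$ \cite[2.10]{Kol13}, so $c-b<1$. Blowing up $C$ in $W$ gives a divisor of log discrepancy $(c+1)-(b+1)<1$ for $(W,B_X)$. Hence $p(C)\subset D_{\Xbar}$ is a log center, and $C$ meets $W^0$ by \ref{h:centers}. This proves the first assertion.

By \eqref{eq:residue}, $M=\cO_{D^n}(r(K_{D^n}+\Diff))$ is a relatively ample line bundle for suitable $r$. Let $\eta$ be a section of $M^j$ over an open subset of $T$. The meromorphic form $\tau^*\eta$ is a section of $M^j$ over $T^0$, where $\tau$ is an automorphism of the pair. Let $Q\subset D^n$ be a prime divisor lying over $T\setminus T^0$, and let $\tau(Q)$ be the corresponding divisor over $D^n$. It also lies over $T\setminus T^0$, so the first assertion gives
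\[
\ord_Q\tau^*\eta=\ord_{\tau(Q)}\eta\ge jr\cdot a(\tau(Q),D^n,\Diff)\ge0.
\]
As $\Diff\ge0$, the form $\tau^*\eta$ is a section of $M^j$. So $\tau^*$ is an automorphism of the relative section algebra of $M$, whose $\Projan$ is $D^n$. Hence $\tau$ is holomorphic. It preserves $\Diff$ because it does so over $T^0$, and every component of $\Diff$ is a log center.
\end{proof}

\section{Finite generation of the log canonical algebra}\label{sec:fg}

We keep the notation of \S\ref{sec:setup}. Remove from $T$ the images of the lc centers of $V$ that miss the fiber $V_t$, so that only finitely many lc centers remain. An lc center $C\subset D$ of dimension $k$ is a component of $S_k=\nu(\Sigma_k)$, so it meets $V^0$ by Lemma~\ref{lem:tau}. We can therefore fix an even $r>0$ such that $r(K_V+D+\Delta)$ is Cartier and, for each such $C$, the divisor $r(K_{Y^0}+\Delta_{Y^0})$ is Cartier at a general point of $\pi^0(C^0)$. Put
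\[
L=\cO_V(r(K_V+D+\Delta)).
\]

\subsection{Invariant sections}

By \eqref{eq:residue} and Lemma~\ref{lem:tau}, $\tau$ acts on $\nu^*L$. Each $z\in D^n$ thus gives an isomorphism of fibers
\[
\theta_z\colon L_{\nu(z)}\longrightarrow L_{\nu(\tau z)},
\]
which depends continuously on $z$. We call $z$ a \emph{link} from $\nu(z)$ to $\nu(\tau z)$. A \emph{chain} of length $\ell\ge0$ is a sequence of points $v_0,\dots,v_\ell\in V$ together with a link from each point to the next. Being joined by a chain is an equivalence relation. If $c$ is a chain from $w$ to $v$ and $s$ is a section of $L^m$, let $s[c]\in L^m_v$ be the result of transporting $s(w)$ along the links of $c$.

A section $s$ is \emph{invariant on} a subset $S\subset V$ if $s[c]=s(v)$ for every chain $c$ in $S$, where $v$ is the endpoint of $c$. It suffices to check this on links. By \eqref{eq:RX}, $(R_X)_{rm}$ consists of the sections of $L^m$ that are invariant on $D$. We need two properties of chains.
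\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c:strata} \emph{A chain that meets $S_k$ lies in $S_k$.} Indeed, $\nu^{-1}(S_k)=\Sigma_k$ by Lemma~\ref{lem:strata}, and $\tau$ preserves $\Sigma_k$ by Lemma~\ref{lem:tau}.
\item\label{c:fibers} \emph{The equivalence classes in $V^0$ are the fibers of $\pi^0$.} Each class lies in a fiber. The function equal to $1$ near the class and to $0$ near the rest of that fiber descends to a germ on $Y^0$ by Lemma~\ref{lem:descent}. So the class is the whole fiber.
\end{enumerate}

\begin{proposition}\label{prop:norm}
Let $k\ge-1$, and let $F\subset V_t$ be finite. Over a neighborhood of $t$, some positive power of $L$ has a section that is invariant on $S_k$ and nonzero at every point of $F$.
\end{proposition}

\begin{proof}
It suffices to find an invariant holomorphic section $\sigma$ of a positive power of $L|_{S_k}$ with no zero on $F\cap S_k$. Indeed, extend $\sigma$ to the reduced space $S_k\cup F$ by choosing nonzero values on $F\setminus S_k$. By \ref{serre}, applied to the ideal of $S_k\cup F$, a power of this section lifts to $V$ near $V_t$.

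This settles the case $k=-1$. Let $k\ge0$, and assume the result for $k-1$ and all finite sets. We may suppose that $Z=S_k\setminus S_{k-1}$ is not empty. It is normal of pure dimension $k$, and $Z^0$ is dense in it.

\smallskip
\emph{Step 1: the norm.} By \ref{c:strata} and \ref{c:fibers}, $Z^0$ is the full preimage of $\pi^0(S_k^0)\setminus\pi^0(S_{k-1}^0)$. This space has finitely many irreducible components, and $Z^0$ is finite over it. So there are an integer $d$ and a dense Zariski-open $U\subset Z^0$, which is a union of fibers, such that $\pi^0\colon U\to\pi^0(U)$ is an unramified covering of manifolds with at most $d$ sheets. By the choice of $r$, we may also assume that $r(K_{Y^0}+\Delta_{Y^0})$ is Cartier along $\pi^0(U)$. Its local generators pull back to invariant generators of $L$. Hence transport along a chain in $U$ depends only on the endpoints, and it identifies the lines $L_w$ for all $w$ in one fiber.

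Let $F'\subset V_t$ be the set of starting points of chains of length $<d$ ending in $F$. It is finite because $\nu$ is finite. By induction, after shrinking $T$, some $L^m$ has a section $s$ that is invariant on $S_{k-1}$ and has no zero on $F'$. Write $[v]$ for the fiber of $\pi^0$ through $v$, and define
\[
\sigma(v)=
\begin{cases}
\Bigl(\prod_{w\in[v]}s(w)\Bigr)^{d!/\#[v]}&\text{if }v\in U,\\[6pt]
s(v)^{d!}&\text{if }v\in S_{k-1}.
\end{cases}
\]
On each of $U$ and $S_{k-1}$, this is an invariant holomorphic section of $L^{m\cdot d!}$.

\smallskip
\emph{Step 2: a bound for the norm.} In the total space of $L^{m\cdot d!}$, consider the set
\[
P=\bigl\{\,s[c_1]\cdots s[c_{d!}] : c_1,\dots,c_{d!}\text{ are chains of length $<d$ with a common endpoint}\,\bigr\}.
\]
The chains of length $<d$ form a space $\cC$, the disjoint union of $V$ and finitely many fiber products $D^n\times_V\dots\times_VD^n$. The endpoint map $\cC\to V$ is finite. The set $P$ is the image of the $d!$-fold fiber power of $\cC\to V$ under a continuous map over $V$. Therefore \emph{$P$ is proper over $V$}, and in particular it is closed. Moreover:
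\begin{itemize}
\item $\sigma$ takes values in $P$. For $v\in U$, each $w\in[v]$ is joined to $v$ by a chain, by \ref{c:fibers}, and a shortest such chain has length $<\#[v]\le d$. For $v\in S_{k-1}$, use chains of length $0$.
\item Over $v\in S_{k-1}$, the only point of $P$ is $s(v)^{d!}$. This follows from \ref{c:strata} and the invariance of $s$ on $S_{k-1}$.
\item Over $F$, the set $P$ contains no zero vector, by the choice of $F'$.
\end{itemize}

\smallskip
\emph{Step 3: extension.} Since $P$ is proper over $V$, the section $\sigma|_U$ is bounded near every point of $Z$. By \ref{riemann} it extends holomorphically, first to $Z^0$ and then to $Z$. Now $\sigma$ is defined on all of $S_k$. Its values still lie in the closed set $P$, so it has no zero on $F\cap S_k$.

Let $v_i\in S_k$ converge to $v\in S_{k-1}$. The vectors $\sigma(v_i)$ stay in a compact subset of $P$, and they can accumulate only at the unique point $\sigma(v)$ of $P$ over $v$. Thus $\sigma$ is continuous on $S_k$. It is holomorphic off the nowhere dense analytic subset $\overline Z\cap S_{k-1}$. Since $S_k$ is semi-normal, $\sigma$ is holomorphic.

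Finally, $\nu^{-1}(Z)=\Sigma_k\setminus\Sigma_{k-1}$ has pure dimension $k$ and is finite over $Z$, so $\nu^{-1}(U)$ is dense in it. The identity $\theta_z\sigma(\nu(z))=\sigma(\nu(\tau z))$ holds for $z\in\nu^{-1}(U\cup S_{k-1})$. By continuity it holds for all $z\in\nu^{-1}(S_k)$, so $\sigma$ is invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Proposition~\ref{prop:norm} with $k=\dim D$ to each point of the compact fiber $V_t$. After shrinking $T$ and replacing $r$ by a multiple, we obtain sections $s_0,\dots,s_N$ of $(R_X)_r$ that generate $L$. They define a morphism
\[
h\colon V\longrightarrow\PP^N\times T,\qquad h^*\cO(1)=L.
\]
It is finite because $L$ is ample over $T$. It satisfies $h\nu\tau=h\nu$ because the $s_i$ are invariant.

\smallskip
\emph{Finite generation.} Let $x_i$ act on $R_V$ as multiplication by $s_i$. Apply \ref{serre} to the sheaves $h_*\cO_V(a(K_V+D+\Delta))$ for $0\le a<r$. It shows that $R_V$ is a finite $\cO_T[x_0,\dots,x_N]$-module near $t$. Take a small neighborhood $K$ of $t$ as in \ref{frisch}, and take sections over $K$ degree by degree. By Theorem B, $R_V(K)$ is finite over the Noetherian ring $\cO_T(K)[x_0,\dots,x_N]$. Hence so is its submodule $R_X(K)$. By Theorem A, $R_X$ is finitely generated over the interior of $K$.

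\smallskip
\emph{The space $\Projan_TR_X$.} The functions $u$ with $\nu^*u=\tau^*\nu^*u$ form a coherent subalgebra $\cA\subset h_*\cO_V$. Put $Y=\Specan\cA$. Let $\pi\colon V\to Y$ be the induced finite surjection, and let $H$ be the pullback of $\cO(1)$ to $Y$, which is ample over $T$. By construction $\pi\nu\tau=\pi\nu$, and the sequence
\begin{equation}\label{eq:OY}
0\longrightarrow\cO_Y\longrightarrow\pi_*\cO_V\xrightarrow{\ \nu^*-\tau^*\nu^*\ }(\pi\nu)_*\cO_{D^n}
\end{equation}
is exact. Since the invariant sections $s_i$ generate $H$, it follows that $H^j$ is the subsheaf of invariant sections of $\pi_*L^j$. By \eqref{eq:RX}, the direct image of $H^j$ on $T$ is $(R_X)_{rj}$. Hence $Y=\Projan_TR_X$.

\smallskip
\emph{The pair on $Y$.} Over $T^0$, the map $h$ factors through a finite morphism $h^0$ on $Y^0$, and $\cA=h^0_*\cO_{Y^0}$ there, by \ref{c:fibers} and Lemma~\ref{lem:descent}. So $\pi$ restricts to $\pi^0\colon V^0\to Y^0$. By \eqref{eq:OY}, $\pi$ is an isomorphism over $Y\setminus\pi(D)$, so it is the normalization. Thus $Y$ is demi-normal outside $\pi(D\setminus D^0)$, which has codimension at least two. Also, $\pi_*\cO_V$ is $S_2$, and by \eqref{eq:OY} every associated subvariety of $\pi_*\cO_V/\cO_Y$ has codimension one. Hence $Y$ is $S_2$.

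It follows that $Y$ is demi-normal. Its conductor on $V$ is $D$ and its gluing involution is $\tau$, since both can be read off over $T^0$. Put $\Delta_Y=\pi_*\Delta$. By Lemma~\ref{lem:descent}, $\cO_Y(r(K_Y+\Delta_Y))$ is the subsheaf of invariant sections of $\pi_*L$, which is $H$. So $K_Y+\Delta_Y$ is $\QQ$-Cartier and ample over $T$. The normalization pair is $(V,D+\Delta)$, so $(Y,\Delta_Y)$ is slc.

\smallskip
\emph{The map.} Let $\phi\colon X\dashrightarrow Y$ be the bimeromorphic map induced by $\phibar$. It extends $\phi^0$, and $\phi_*\Delta_X=\Delta_Y$. We have proved \ref{g:stable} and \ref{g:norm} of Definition~\ref{def:good}. Condition \ref{g:cond} holds because all components of $D_X$ and $D_Y$ meet $X^0$ and $Y^0$, respectively. For the same reason $\Ex(\phi^{-1})$ contains no component of $D_Y$. Any other prime divisor of $Y$ comes from a prime divisor of $\Xbar$ not contained in $D_{\Xbar}$. At a general point of that divisor, both $\Xbar\to X$ and $\pi\circ\phibar$ are isomorphisms. This gives \ref{g:contr}.

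Finally, by \ref{g:norm} and \ref{g:cond}, any good stable model has normalization pair $(V,D+\Delta)$ and gluing involution $\tau$. By Lemma~\ref{lem:descent} and \eqref{eq:RX}, its log canonical algebra agrees with $R_X$ in even degrees. By \ref{g:stable}, it is $\Projan_TR_X$. \qed

\subsection{Proof of Corollary~\ref{cor:step}}

Put $T^0=T\setminus\varphi(\Ex(\varphi))$. The fibers of $\varphi$ are connected, so $X^0=X\setminus\Ex(\varphi)\simeq T^0$. Thus \ref{h:centers} holds, and the identity of $X^0$ is a good stable model over $T^0$. Theorem~\ref{thm:main} applies. \qed

\begin{thebibliography}{Lan26b}

\bibitem[Amb06]{Amb}
F.~Ambro, \emph{Basic properties of log canonical centers}, arXiv:math/0611205.

\bibitem[AK19]{AK}
F.~Ambro and J.~Koll\'ar, \emph{Minimal models of semi-log-canonical pairs}, in: Moduli of K-stable varieties, Springer, 2019; arXiv:1709.03540.

\bibitem[BS76]{BS}
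C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Fri67]{Fri}
J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\bibitem[Fuj00]{Fuj00}
O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Fuj22a]{FujVan}
O.~Fujino, \emph{Vanishing theorems for projective morphisms between complex analytic spaces}, arXiv:2205.14801.

\bibitem[Fuj22b]{FujCone}
O.~Fujino, \emph{Cone and contraction theorem for projective morphisms between complex analytic spaces}, arXiv:2209.06382 (numbering of the arXiv version).

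\bibitem[Fuj25]{FujRep}
O.~Fujino, \emph{On finiteness of relative log pluricanonical representations}, arXiv:2506.00760.

\bibitem[KK23]{KK}
D.~Kim and J.~Koll\'ar, \emph{Log canonical singularities of plurisubharmonic functions}, arXiv:2312.16140.

\bibitem[Kol11a]{Kol11}
J.~Koll\'ar, \emph{Two examples of surfaces with normal crossing singularities}, Sci. China Math. \textbf{54} (2011), 1707--1712.

\bibitem[Kol11b]{KolSrc}
J.~Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, with the collaboration of S.~Kov\'acs, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[Kol23]{Kol23}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Mathematics 231, Cambridge University Press, 2023.

\bibitem[Lan26a]{LanAlg}
A.~Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, arXiv:2609.36018.

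\bibitem[Lan26b]{Lan}
A.~Landi, \emph{Semi-log canonical minimal model program for projective morphisms between complex analytic spaces}, arXiv:2611.15899.

\end{thebibliography}

\end{document}
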